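\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}
\title{Moonflowers and the price of noise in active learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many labels are needed to learn a class of VC dimension $d$ to excess error $\eps$ when its best member has error $\beta$. Hanneke (NeurIPS 2025) showed that the leading term is $d\beta^2/\eps^2$. He asked whether the remaining term is, for every class, the cost of noiseless learning up to logarithmic factors. We show that it is not, and we find the correct relation. The remaining term is at most $1+\beta/\eps$ times the noiseless cost, up to logarithmic factors, and there are classes that need this factor.

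The upper bound is a reduction from agnostic to noiseless active learning. It carries the universe reduction method of Lovett, Meka and Wang from moonflower-free families to families that can be learned with few queries.
\end{abstract}

\section{Introduction}

In active learning, unlabeled examples are free, labels are expensive, and the learner decides which examples get labeled. The basic question of the area is how many labels it must buy.

To fix terminology, let $\cC$ be a class of $\{0,1\}$-valued functions of VC dimension $1\le d<\infty$. The \emph{query complexity} $Q(\eps,\delta,\beta)$ is the least number of labels that suffices to output, with probability $1-\delta$, a classifier whose error is within $\eps$ of the best error in $\cC$. The guarantee must hold for every distribution on which that best error is at most $\beta$. The output need not belong to $\cC$. The case $\beta=0$ is called \emph{realizable}, and we write
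\[
R(\eps):=Q(\eps,1/4,0).
\]
The general case is called \emph{agnostic}. Throughout, $\tilde O$ hides factors polylogarithmic in $d/(\eps\delta)$.

Dasgupta \cite{Das05} observed that realizable complexity varies widely among classes of equal VC dimension. Hanneke and Yang \cite{HY15} placed $R(\eps)$ between $\Omega(\min\{s,1/\eps\}+d)$ and $\tilde O(\min\{s,d/\eps\})$, where $s$ is the \emph{star number} of $\cC$, defined below. In the agnostic case there is a lower bound of order $d\beta^2/\eps^2$ \cite{Kaa06,BDL09}. For almost twenty years, the general upper bounds \cite{BBL06,Han07,DHM07,HY15} exceeded it by a factor depending on the class. This factor was removed by Hanneke.

\begin{theorem}[First-order bound \cite{Han25}]\label{thm:han}
For every class of VC dimension at most $d$, all $\eps,\delta\in(0,1/8)$ and all $\beta\in[0,1]$,
\[
Q(\eps,\delta,\beta)\le O\!\left(\frac{\beta^2}{\eps^2}\Big(d+\log\frac1\delta\Big)\right)+\frac d\eps\cdot\polylog\frac{d}{\eps\delta}.
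\]
\end{theorem}

The same work refines the second term to $\tilde O(d\min\{s,1/\eps\})$. Some second term is needed, because $Q(\eps,\delta,\beta)\ge Q(\eps,\delta,0)$. Hanneke asked whether this is the only reason for it. We paraphrase his question.

\begin{question}[Hanneke \cite{Han25}]\label{q:main}
Is it true for every class $\cC$ that
\[
Q(\eps,\delta,\beta)\le O\!\left(\frac{\beta^2}{\eps^2}\Big(d+\log\frac1\delta\Big)\right)+\tilde O\big(Q(\eps,\delta,0)\big)\,?
\]
\end{question}

A positive answer would mean that the cost of noise and the cost of searching the class simply add. More broadly:
\begin{center}
\emph{How much harder can a class be to learn actively with noise than without it?}
\end{center}
We answer Question~\ref{q:main} in the negative. Noise can multiply the second term by $1+\beta/\eps$, and up to logarithms by no more (Theorems~\ref{thm:main} and~\ref{thm:lower}).

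\subsection{Moonflowers and learnable families}

Following Lovett, Meka and Wang \cite{LMW26}, we call $k$ sets a \emph{$k$-moonflower} if each has a point lying in none of the others. The star number of $\cC$ is the size of the largest moonflower among the sets $\{x:h(x)\ne h_0(x)\}$, $h\in\cC$, maximized over $h_0\in\cC$.

The starting point of \cite{LMW26} is an extremal bound, also found in \cite{FT85}: a family with no $(k+1)$-moonflower has at most $\binom{k+w}{w}$ members of size at most $w$. Summing over $w$ gives, for $0<z<1$,
\begin{equation}\label{eq:moon}
\sum_{A\in\cF}z^{|A|}\le(1-z)^{-k}.
\end{equation}
A class that is cheap to learn may have infinite star number, so we need a weaker hypothesis. Write $\cF_Y:=\{S\cap Y:S\in\cF\}$ for the \emph{trace} of $\cF$ on $Y$.

\begin{definition}[Learnable family]
Let $X$ be finite and $0<r\le1$. A family $\cF\subseteq2^X$ is \emph{$(k,r)$-learnable} if the following holds for every $Y\subseteq X$ and every random $A\in\cF_Y$. There is a decision tree of depth at most $k$, which asks whether points of $Y$ lie in $A$ and outputs a subset of $Y$, such that with probability at least $3/4$ the output differs from $A$ in at most $r|Y|$ points.
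\end{definition}

Such families satisfy the analogue of \eqref{eq:moon}, up to an error term.

\begin{theorem}[Extremal bound]\label{thm:extremal}
If $\cF\subseteq 2^X$ is $(k,r)$-learnable, then for all $Y\subseteq X$ and $0<z\le1$,
\[
\sum_{A\in\cF_Y}z^{|A|}\le\exp\big(2(k+1)z+r\ln(e/r)\,|Y|\big).
\]
\end{theorem}

\subsection{Universe reduction}

The main tool of \cite{LMW26} finds a small set of coordinates outside of which a moonflower-free family has few traces. We need a small region outside of which a family cannot help to predict the labels.

Let $\mu$ be a known distribution on a finite set $X$, and let $\eta:X\to[0,1]$ be unknown. A \emph{query} at $x$ returns a fresh random bit with mean $\eta(x)$. Think of $\eta(x)$ as the chance that our current classifier is wrong at $x$. For $A\subseteq X$ put
\[
\mu_\eta(A):=\sum_{x\in A}\mu(x)\eta(x),\qquad \gain(A):=2\mu_\eta(A)-\mu(A).
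\]
Thus the current error is $\mu_\eta(X)$, and flipping the prediction on $A$ lowers it by $\gain(A)$.

\begin{theorem}[Universe reduction]\label{thm:reduction}
Let $\cF\subseteq2^X$ be $(k,r)$-learnable, let $0<\eps\le\min\{r,1/4\}$ and $0<\delta\le1/2$, and put $L:=\log(1/(\eps\delta))$. There is a randomized algorithm that makes $O((k+1)(r/\eps)L^8)$ queries and outputs sets $\emptyset=\Delta_0\subseteq\dots\subseteq\Delta_T$ with $\mu(\Delta_T)=O(rL^2)$, such that the following holds. For every $\eta$ with $\mu_\eta(X)\le r$ and every $S\in\cF$, with probability at least $1-\delta$ some $j$ satisfies
\[
\gain(S\setminus\Delta_j)\le\eps.
\]
\end{theorem}

\subsection{Agnostic active learning}

Our main application bounds the agnostic complexity of any class by its realizable complexity.

\begin{theorem}[Agnostic to realizable reduction]\label{thm:main}
For every class $\cC$, all $\eps,\delta\in(0,1/16]$ and all $\beta\in[0,1/16]$,
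\[
Q(\eps,\delta,\beta)\le O\!\left(\frac{\beta^2}{\eps^2}\Big(d+\log\frac1\delta\Big)\right)+\Big(1+\frac\beta\eps\Big)\cdot R(\beta+\eps)\cdot\polylog\frac d{\eps\delta}.
\]
\end{theorem}

For larger $\beta$, the first term alone is achieved by passive learning. Since $R(\beta+\eps)=\tilde O(d/(\beta+\eps))$, our second term is never larger than that of Theorem~\ref{thm:han}, up to logarithms.

It can be much smaller. Consider infinitely many disjoint blocks of $d$ points, and let $\cC$ consist of all sets contained in a single block. Then $s=\infty$, so the second term in \cite{Han25} is $\tilde O(d/\eps)$. But $R(r)=O(1/r+d)$, since we can sample until we see a positive label and then query its block. So our second term is $\tilde O(1/\eps+d+d\beta/\eps)$.

Since $R(\beta+\eps)\le Q(\eps,\delta,0)$, Theorem~\ref{thm:main} gives the bound in Question~\ref{q:main} when $\beta=\tilde O(\eps)$. In general the factor $1+\beta/\eps$ cannot be removed.

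\begin{theorem}[Lower bound]\label{thm:lower}
There is an absolute constant $C$ with the following property. Let $b\ge2$, $t\ge100$ and $D\ge C\log(bt)$ be integers, and put $\beta=2/t$ and $\eps=1/(4bt)$. There is a finite class of VC dimension at most $2D$ such that, for all $\delta\in(0,1/4]$,
\[
Q(\eps,\delta,0)\le C\,(bt+tD)\log\frac{bt}\delta
\qquad\text{and}\qquad
Q(\eps,\delta,\beta)\ge\frac{btD}{C\log t}.
\]
\end{theorem}

Take $D=b$ and $t=b^2$, fix $\delta$, and let $b$ grow. Then $d\beta^2/\eps^2$ and $Q(\eps,\delta,0)$ are both $\tilde O(1/\eps)$, while $Q(\eps,\delta,\beta)=\Omega(\eps^{-4/3}/\log(1/\eps))$. This refutes the bound in Question~\ref{q:main} by a polynomial factor. More generally, $\beta/\eps=8b$, so for these classes Theorem~\ref{thm:main} is tight up to logarithms whenever $D\ge b$ and $t\ge b$.

\paragraph{Competitive algorithms.}
Price and Zhou \cite{PZ23} fix the distribution of the unlabeled data and assume $\eps=\Omega(\beta)$. They compete with the best \emph{agnostic} learner for that distribution, losing the logarithm of a covering number, which can be of order $d$. We compare with the worst-case \emph{realizable} complexity, allow $\eps\ll\beta$, and lose no factor of $d$. The two results are incomparable.

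\subsection{Proof overview}

\paragraph{Extremal bound.}
A decision tree of depth $k$ has few leaves that are reached with few positive answers. Each leaf can be correct only for the sets in one Hamming ball. Together these facts give Theorem~\ref{thm:extremal}.

\paragraph{Universe reduction.}
We follow the plan of \cite{LMW26}, which builds on \cite{BG25}. There, an extremal bound limits the entropy of any distribution with small marginals, duality turns this into a sampling strategy, and repeated puncturing removes what remains.

Two changes are needed. First, \cite{LMW26} obtains the entropy bound by applying the extremal bound to unions of $\kappa$ random members and invoking Gilmer's lemma \cite{Gil22}. Our hypothesis gives no control over unions. We replace the union by a product set with comparable marginals, in the manner of \cite{CS89}. This shows that a random member $S$ with small marginals has strongly correlated coordinates.

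Second, noise may erase half of $S$, so it is not enough to know that there are few candidates for $S$. We use the correlation to place nearly all of $S$ in a \emph{container} that is $\kappa$ times larger than $S$ and carries only about $k/\kappa$ bits of information about it. If $\kappa$ is not too large, positive answers are noticeably more frequent in the container than elsewhere. A few queries then let us discard half of the universe while keeping the part of $S$ that matters.

\paragraph{Agnostic active learning.}
Given a classifier of error $r$, universe reduction finds a region of mass $\tilde O(r)$ outside of which we can keep our predictions. Inside the region we apply Theorem~\ref{thm:han}, whose second term has now shrunk by a factor of about $r$. We repeat this while halving $r$.

For the lower bound, the target lives in one of $b$ blocks. Without noise, one positive label reveals the block. With noise, the other blocks hold decoys, and ruling out a decoy costs about as much as learning a block.

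\paragraph{Remark.}
Several other ingredients are borrowed. Isolating a noisy region and learning it separately is the central idea of \cite{Han25}. Conditioning on random coordinates to remove correlation is the pinning argument of \cite{Mon08,RT12}. The discretization in the appendix follows \cite{HY15}. Counting the leaves of a query tree appears in \cite{KMT93}, and bounding a Bayesian learner through the chain rule for information appears in \cite{RV16}.

\subsection{Organization}
Section~\ref{sec:prelim} collects definitions and standard facts. Section~\ref{sec:extremal} proves the extremal bound, and Section~\ref{sec:reduction} proves universe reduction. Section~\ref{sec:active} contains the reduction and the matching lower bound.

\subsection{Future directions}
\begin{enumerate}
\item \textbf{Which classes pay the factor?} Theorem~\ref{thm:main} is sharp in the worst case, but we do not determine which classes need the factor $\beta/\eps$.
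\item \textbf{Efficiency.} Our learner is obtained from the minimax theorem and may use very many unlabeled examples. Can a realizable learner be converted efficiently?
\item \textbf{Logarithms.} We have not optimized the polylogarithmic factor. How small can it be?
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the base-2 logarithm. Entropy $H$ and mutual information $I$ are measured in nats.

\subsection{Sets}

For $0<r\le1$ we have
\begin{equation}\label{eq:ball}
\sum_{i\le rn}\binom ni\le r^{-rn}(1+r)^n\le(e/r)^{rn}.
\end{equation}
By the Sauer--Shelah lemma, a class of VC dimension at most $d$ has at most $(en/d)^d$ traces on $n\ge d$ points.

\begin{lemma}[Learnability is preserved under puncturing]\label{lem:puncture}
If $\cF$ is $(k,r)$-learnable, then so is $\{S\setminus\Delta:S\in\cF\}$ for every $\Delta$.
\end{lemma}
\begin{proof}
Its trace on $Y$ is $\cF_{Y\setminus\Delta}$. The tree for $Y\setminus\Delta$ is allowed $r|Y\setminus\Delta|\le r|Y|$ mistakes.
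\end{proof}

\subsection{Active learning}

We use the model of \cite{HY15}, with the usual measurability conventions. Examples $(x_1,y_1),(x_2,y_2),\dots$ are drawn independently from an unknown distribution $P$. The learner sees all the $x_i$ and adaptively requests at most $Q$ of the $y_i$. It may depend on $\cC,\eps,\delta$ and $\beta$. The error of $f$ is $\err(f):=\Pr_P[f(x)\ne y]$. Note that $R$ is nonincreasing.

We will use the following consequence of \cite[Theorem 3]{HY15}, only in the proof of Theorem~\ref{thm:lower}.

\begin{theorem}[\cite{HY15}]\label{thm:hy}
A finite class of star number $s$ has $Q(\eps,\delta,0)=O(s\log(1/(\eps\delta)))$ for $\eps<1/9$ and $\delta\le1/4$.
\end{theorem}

\begin{lemma}[Classes give learnable families]\label{lem:class}
Let $X$ be a finite subset of the domain and let $c:X\to\{0,1\}$. The family of sets $\{x\in X:h(x)\ne c(x)\}$, $h\in\cC$, is $(R(r),r)$-learnable. Moreover, $R(1/8)\ge d/4$.
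\end{lemma}
\begin{proof}
Let $Y\subseteq X$ be nonempty, and fix a distribution on traces. Run an optimal realizable learner on points drawn uniformly from $Y$. Its coins and its unlabeled data are independent of the target. We can therefore fix them so that it still succeeds with probability at least $3/4$ over the target. The result is the required decision tree.

Now apply this to the uniform distribution on subsets of a shattered set of size $d$, with $r=1/8$. A Hamming ball of radius $d/8$ has at most $2^{0.55d}$ points. Hence $\frac34\,2^d\le2^{R(1/8)}2^{0.55d}$, that is, $R(1/8)\ge0.45d-0.42$. Since $R(1/8)$ is an integer, it is at least $\max\{1,d/4\}$.
\end{proof}

A \emph{finite instance} consists of a finite subset $X$ of the domain, a known distribution $\mu$ on $X$, a known class $\cH$ of restrictions of members of $\cC$ to $X$, and an unknown distribution of the label at each point. The learner may request a fresh label at any point. We write $\opt$ for the least error in $\cH$. The next lemma is proved in Appendix~\ref{app:finite}.

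\begin{lemma}[Discretization]\label{lem:finite}
Suppose that $q$ queries suffice to reach error $\opt+\eps/2$ with probability $1-\delta/2$ on every finite instance with $\opt\le\beta+\eps$. Then $Q(\eps,\delta,\beta)\le q$.
\end{lemma}

\subsection{Entropy}

Gibbs' inequality states that $H(U)\le\E\ln(1/q(U))$ for every probability vector $q$. For a bit $U$ and $\xi>0$, taking $q$ proportional to $(1,\xi)$ gives
\begin{equation}\label{eq:bit}
H(U)\le\E[U]\ln(1/\xi)+\xi.
\end{equation}
For bits $U$ and $V$, the Donsker--Varadhan inequality with test function $UV$ gives
\begin{equation}\label{eq:dv}
I(U;V)\ge\E[UV]-\ln\big(1+(e-1)\E[U]\E[V]\big)\ge\E[UV]-2\,\E[U]\E[V].
\end{equation}
The \emph{total correlation} of $U_1,\dots,U_n$ is $\TC:=\sum_iH(U_i)-H(U_1,\dots,U_n)$. By subadditivity of entropy, it cannot increase when variables are dropped.

\subsection{Chernoff bound}

If $Z$ is binomial, then
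\begin{equation}\label{eq:chernoff}
\Pr\big[\,|Z-\E Z|>\E Z/2\,\big]\le2\exp(-\E Z/12).
\end{equation}

\section{Extremal bound for learnable families}\label{sec:extremal}

\begin{theorem}[Theorem~\ref{thm:extremal}, restated]
If $\cF\subseteq2^X$ is $(k,r)$-learnable, then $\sum_{A\in\cF_Y}z^{|A|}\le\exp(2(k+1)z+r\ln(e/r)|Y|)$ for all $Y\subseteq X$ and $0<z\le1$.
\end{theorem}
\begin{proof}
Let $W$ be the sum of $z^{|A|}$ over the nonempty $A\in\cF_Y$. We may assume $W>0$. Draw a nonempty $A$ with probability $z^{|A|}/W$, and take a decision tree for this distribution that never repeats a question.

For a leaf $v$, let $j(v)$ be the number of positive answers on the path to $v$. A nonempty set that reaches $v$ has size at least $\max\{j(v),1\}$. By \eqref{eq:ball}, the output at $v$ is correct for at most $V:=(e/r)^{r|Y|}$ sets. Therefore
\[
\frac34W\le V\sum_vz^{\max\{j(v),1\}}.
\]
Induction on the depth gives $\sum_vz^{j(v)}\le(1+z)^k$, and exactly one leaf has $j(v)=0$. So the sum on the right is at most $(1+z)^k-1+z\le u-1$, where $u:=(1+z)^{k+1}$. We conclude that
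\[
1+W\le V\Big(1+\frac43(u-1)\Big)\le Vu^2\le Ve^{2(k+1)z}.\qedhere
\]
\end{proof}

\section{Universe reduction}\label{sec:reduction}

Throughout this section, $\cF\subseteq2^X$ is $(k,r)$-learnable. Call a real number $\kappa$ \emph{admissible} if
\[
\kappa\ge8\qquad\text{and}\qquad\kappa\,r\ln(e/r)\le1/4.
\]
The proof of Theorem~\ref{thm:reduction} has four steps.
\begin{enumerate}
\item Coordinates with marginals at most $1/\kappa$ have large total correlation (Section~\ref{sec:entropy}).
\item A random member of $\cF$ is therefore nearly covered by a container that carries little information (Section~\ref{sec:container}).
\item Containers let a learner who knows the distribution of $(S,\eta)$ shrink the universe (Section~\ref{sec:halving}).
\item Repeated puncturing and the minimax theorem give a worst-case guarantee (Section~\ref{sec:final}).
\end{enumerate}

\subsection{Entropy bound}\label{sec:entropy}

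\begin{lemma}[Small marginals force correlation]\label{lem:entropy}
Let $\kappa$ be admissible and let $S$ be a random member of $\cF$. Fix points $x_1,\dots,x_n$, not necessarily distinct. Put $U_i:=\mathbf 1[x_i\in S]$ and $p_i:=\E U_i$. If $p_i\le1/\kappa$ for all $i$, then
\[
\TC(U_1,\dots,U_n)\ge\sum_ip_i-\frac{15(k+1)}\kappa.
\]
\end{lemma}
\begin{proof}
We may drop the indices with $p_i=0$. Put $w:=\sum_ip_i$. Let $\cG$ be the family of patterns $\{i:x_i\in S'\}$ for $S'\in\cF$, and define
\[
Z:=\sum_{G\in\cG}\ \prod_{i\in G}(e^2p_i).
\]
Let $J\subseteq[n]$ contain each $i$ independently with probability $\kappa p_i$, and put $z:=e^2/\kappa\le1$. Then
\[
Z=\E_J\sum_{G\in\cG,\ G\subseteq J}z^{|G|}.
\]
Fix $J$ and let $Y:=\{x_i:i\in J\}$. The map $G\mapsto\{x_i:i\in G\}$ sends the patterns contained in $J$ injectively into $\cF_Y$, and it does not increase size. By Theorem~\ref{thm:extremal}, the inner sum is at most $\exp(2(k+1)z+\alpha|J|)$, where $\alpha:=r\ln(e/r)\le1/(4\kappa)$. Also,
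\[
\E e^{\alpha|J|}\le\exp\big((e^\alpha-1)\kappa w\big)\le e^{2\alpha\kappa w}\le e^{w/2}.
\]
Since $2e^2<15$, we get $\ln Z\le w/2+15(k+1)/\kappa$.

Apply Gibbs' inequality with $q(G):=Z^{-1}\prod_{i\in G}(e^2p_i)$. This gives
\[
H(U_1,\dots,U_n)\le\ln Z+\sum_ip_i\ln\frac1{p_i}-2w\le\sum_iH(U_i)-w+\frac{15(k+1)}\kappa.\qedhere
\]
\end{proof}

\subsection{From entropy to containers}\label{sec:container}

\begin{lemma}[Containers]\label{lem:container}
Let $\kappa$ be admissible, let $\nu$ be a distribution on $X$, and let $S$ be a random member of $\cF$. Let $0<\gamma\le1$, $0<\eps\le1/4$ and $m\ge\E\nu(S)+\eps$, and put $\Lambda:=\ln(1/\eps)$. There is a random set $B$, determined by $S$ and independent randomness, such that
\[
\E\nu(B)\le\kappa m,\qquad\E\nu(S\setminus B)\le\gamma m,\qquad I(B;S)\le90\,\frac{\Lambda^2}{\gamma^2}\Big(m+\frac{k+1}\kappa\Big).
\]
\end{lemma}
\begin{proof}
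Draw $x_1,x_2,\dots$ from $\nu$, independently of each other and of $S$. Put
\[
U_i:=\mathbf 1[x_i\in S],\qquad Z_i:=(x_a,U_a)_{a\le i},\qquad h(i):=H(U_{i+1}\mid x_{i+1},Z_i).
\]
By exchangeability, $h$ is nonincreasing. By \eqref{eq:bit} with $\xi=\eps$, and since $\Lambda\ge1$, we have $h(0)\le m\Lambda$. Set
\[
J:=\lceil2\Lambda/\gamma\rceil,\qquad N:=\Big\lceil\frac{30(k+1)}{\kappa\gamma m}\Big\rceil.
\]
Some integer $0\le j<J$ satisfies $h(jN)-h(jN+N)\le m\Lambda/J\le\gamma m/2$. Fix it, and define
\[
Z:=Z_{jN},\qquad p(x):=\Pr[x\in S\mid Z],\qquad B:=\{x:p(x)>1/\kappa\}.
\]

\emph{Size and information.} We have $\E\nu(B)\le\kappa\,\E\sum_x\nu(x)p(x)\le\kappa m$. The sampled points are independent of $S$, so
\[
I(B;S)\le I(Z;S)\le JN\,h(0)\le\frac{3\Lambda^2}\gamma\Big(m+\frac{30(k+1)}{\kappa\gamma}\Big).
\]
This is within the stated bound.

\emph{Coverage.} Condition on $Z$ and on the next $N$ points, and consider the next $N$ bits $U_i$. By the chain rule, the expectation of their conditional total correlation is
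\[
Nh(jN)-\sum_{a=0}^{N-1}h(jN+a)\le N\gamma m/2.
\]
Keep only the bits whose points lie outside $B$. This does not increase the total correlation, and Lemma~\ref{lem:entropy} applies to the remaining bits under the conditional law of $S$. The sum of their marginals has expectation
\[
N\,\E\sum_{x\notin B}\nu(x)p(x)=N\,\E\nu(S\setminus B).
\]
Hence $\E\nu(S\setminus B)\le\gamma m/2+15(k+1)/(\kappa N)\le\gamma m$.
\end{proof}

\subsection{From containers to queries}\label{sec:halving}

Fix $0<\eps\le\min\{r,1/4\}$, and set
\[
\ell:=\lceil\log(1/\eps)\rceil,\qquad\gamma:=\frac1{24\ell}.
\]
A \emph{prior} is a finitely supported distribution on pairs $(S,\eta)$ with $S\in\cF$ and $\mu_\eta(X)\le r$. In this subsection the algorithm knows the prior. If it ever sees answers that have probability zero under the prior, it stops and outputs $\emptyset$. With this convention, the bounds on query counts and output sizes below hold on every run.

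\begin{lemma}[Halving]\label{lem:halving}
Fix a prior and a set $A\subseteq X$ with $M:=\mu(A)\ge32r/\gamma$. With $O((k+1)(r/\eps)\ell^6)$ queries, one can output $A'\subseteq A$ such that $\mu(A')\le M/2$ and
\[
\E\,\mu_\eta\big(S\cap(A\setminus A')\big)\le\frac{\E\mu(S)+\eps}{8\ell}.
\]
\end{lemma}
\begin{proof}
Let $\nu$ be $\mu$ conditioned on $A$, and set
\[
\tau:=\frac{2r}M,\qquad n:=\Big\lceil\frac{450\,\ell^2(k+1)r}{\gamma^4\eps}\Big\rceil.
\]

\emph{The algorithm.} Query independent points $x_1,\dots,x_n\sim\nu$, and let $y_1,\dots,y_n$ be the answers. Define
\[
q_i(x):=\E\big[\eta(x)\mid(x_a,y_a)_{a<i}\big],\qquad A_i:=\{x\in A:q_i(x)>\tau\}.
\]
Output $A':=A_i$ for a uniformly random $i\in[n]$. Since $\sum_x\mu(x)q_i(x)\le r$, we have $\mu(A_i)\le r/\tau=M/2$.

\emph{The container.} This is used only in the analysis. Put
\[
\kappa:=\frac{\gamma M}{4r},\qquad m:=\E\nu(S)+\frac\eps M.
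\]
Then $\kappa\ge8$ and $\kappa r\ln(e/r)\le\gamma(1+\ell)/4\le1/4$, so $\kappa$ is admissible. Let $B$ be given by Lemma~\ref{lem:container}, using randomness independent of everything else. We have $\kappa m\ge\gamma\eps/(4r)$ and $\ln(1/\eps)\le\ell$, and so
\[
I(B;\eta)\le I(B;S)\le90\,\frac{\ell^2}{\gamma^2}\,m\Big(1+\frac{4(k+1)r}{\gamma\eps}\Big)\le\gamma mn.
\]

\emph{The loss inside the container.} Write $\mathbf x:=(x_1,\dots,x_n)$. Condition on $\mathbf x$ and $y_1,\dots,y_{i-1}$. Then $y_i$ has mean $q_i(x_i)$, which is at most $\tau$ when $x_i\notin A_i$. In that case we apply \eqref{eq:dv} to the bits $\mathbf 1[x_i\in B]$ and $y_i$. Otherwise we use that information is nonnegative. Averaging gives
\[
\E\big[\,y_i\,\mathbf 1[x_i\in B\setminus A_i]\,\big]\le I(B;y_i\mid\mathbf x,y_1,\dots,y_{i-1})+2\tau\,\E\nu(B).
\]
The point $x_i$ is independent of $(B,\eta,A_i)$. So the left side equals $\E\sum_{x\in B\setminus A_i}\nu(x)\eta(x)$.

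By the chain rule, the information terms sum over $i$ to $I(B;y_1,\dots,y_n\mid\mathbf x)$. This is at most $I(B;\eta)$, because the answers are independent of $B$ given $\eta$ and $\mathbf x$. Since $2\tau\kappa=\gamma$, averaging over $i$ yields
\[
\E\sum_{x\in B\setminus A'}\nu(x)\eta(x)\le\frac{I(B;\eta)}n+2\tau\kappa m\le2\gamma m.
\]

The part of $S$ outside $B$ contributes at most $\gamma m$ more. Multiplying by $M$, the expectation in the lemma is at most $3\gamma mM\le(\E\mu(S)+\eps)/(8\ell)$.
\end{proof}

\begin{lemma}[One round]\label{lem:round}
Fix a prior. With $O((k+1)(r/\eps)\ell^7)$ queries, one can output $\Delta\subseteq X$ such that $\mu(\Delta)\le768\,\ell r$ and
\[
\E\,\mu_\eta(S\setminus\Delta)\le\frac{\E\mu(S)+\eps}8.
\]
\end{lemma}
\begin{proof}
Start with $A=X$. While $\mu(A)\ge32r/\gamma=768\,\ell r$, replace $A$ by the output of Lemma~\ref{lem:halving}, applied to the prior conditioned on everything seen so far. Output the final set.

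There are at most $\ell$ steps, since $2^{-\ell}\le\eps\le r$. By the tower property, each step discards a part of $S$ of expected $\mu_\eta$-mass at most $(\E\mu(S)+\eps)/(8\ell)$. Summing over the steps proves the lemma.
\end{proof}

\subsection{Universe reduction}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $T:=\lceil4\ln(1/(\eps\delta))\rceil$. We first treat a known prior and then remove that assumption.

\medskip\noindent\textbf{Step 1: a known prior.}
Put $\Delta_0:=\emptyset$. Once $\Delta_0,\dots,\Delta_j$ are chosen, let $E_j$ be the event that $\gain(S\setminus\Delta_i)>\eps$ for all $i\le j$. The algorithm does not know whether $E_j$ holds, but it proceeds as if it does.

It computes the law of $(S\setminus\Delta_j,\eta)$ conditioned on its history and on $E_j$. By Lemma~\ref{lem:puncture}, it can run Lemma~\ref{lem:round} with this law as the prior. It obtains a set $\Delta$ and puts $\Delta_{j+1}:=\Delta_j\cup\Delta$. If $E_j$ has conditional probability zero, it puts $\Delta_{j+1}:=\Delta_j$. After $T$ rounds, the number of queries and the mass of $\Delta_T$ are as claimed.

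Condition on the history before such a round and on $E_j$, and write $S':=S\setminus\Delta_j$. Since $\gain(S')>\eps$, we have $\mu(S')>\eps$ and $\mu_\eta(S')>\mu(S')/2$. Therefore
\[
\E\mu(S'\cap\Delta)\ \ge\ \E\mu_\eta(S')-\E\mu_\eta(S'\setminus\Delta)\ \ge\ \frac{\E\mu(S')}2-\frac{\E\mu(S')+\eps}8\ \ge\ \frac{\E\mu(S')}4.
\]
Now drop the conditioning and define the potential
\[
\Phi_j:=\E\big[\mu(S\setminus\Delta_j)\,\mathbf 1[E_j]\big].
\]
As $E_{j+1}\subseteq E_j$, we have shown that $\Phi_{j+1}\le\frac34\Phi_j$. Hence
\[
\eps\Pr[E_T]\le\Phi_T\le(3/4)^T\le\eps\delta.
\]
So the algorithm fails with probability at most $\delta$ over the prior.

\medskip\noindent\textbf{Step 2: the worst case.}
Since $X$ is finite, only finitely many deterministic algorithms obey our bounds on the number of queries and on the output. Randomized algorithms are mixtures of these, and they form a compact simplex.

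For each pair $(S,\eta)$, the mixtures that fail on it with probability at most $\delta$ form a closed set. By Step~1 and von Neumann's minimax theorem, any finitely many of these closed sets have a common point. By compactness, all of them do.
\end{proof}

\section{Agnostic active learning with a single $\beta/\eps$ factor}\label{sec:active}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:finite}, it suffices to treat a finite instance. The following lemma improves any given classifier.

\begin{lemma}[Improvement step]\label{lem:improve}
Let $0<r\le1$, $0<\theta\le r/8$ and $0<\delta\le1/16$. Given a classifier $c$ with $\err(c)\le r$, one can find a classifier of error at most $\opt+2\theta$ with probability at least $1-2\delta$, using
\[
O\!\left(\frac{r^2}{\theta^2}\Big(d+\log\frac1\delta\Big)\right)+\frac r\theta\,\big(R(r)+d\big)\polylog\frac d{\theta\delta}
\]
queries. The bound on the number of queries holds even if $\err(c)>r$.
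\end{lemma}
\begin{proof}
Let $\eta(x)$ be the probability that the label of $x$ differs from $c(x)$, so that $\mu_\eta(X)=\err(c)\le r$. Let $\cF$ consist of the sets $\{x:h(x)\ne c(x)\}$ for $h\in\cH$. It is $(R(r),r)$-learnable by Lemma~\ref{lem:class}. Run Theorem~\ref{thm:reduction} with accuracy $\theta$ to obtain $\Delta_0\subseteq\dots\subseteq\Delta_T$.

\emph{A class that lives on $\Delta_T$.}
For $h\in\cH$, let $h^{(j)}$ equal $h$ on $\Delta_j$ and $c$ elsewhere. Let $\cH'$ be the class of all these functions. It contains $c$, and all its members equal $c$ outside $\Delta_T$.

The sets $\Delta_j$ form a chain, so they have at most $n+1$ traces on $n$ points. Thus $\cH'$ has at most $(n+1)(en/d)^d$ traces on $n\ge d$ points, and its VC dimension is $O(d)$.

Let $h\in\cH$ have error $\opt$, and let $S:=\{x:h(x)\ne c(x)\}$. Then
\[
\err(h^{(j)})=\err(c)-\gain(S\cap\Delta_j)=\opt+\gain(S\setminus\Delta_j).
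\]
So with probability at least $1-\delta$, the class $\cH'$ has a member of error at most $\opt+\theta$.

\emph{Learning on $\Delta_T$.}
Put $M:=\mu(\Delta_T)=O(r\log^2(1/(\theta\delta)))$. If $M\le\theta$, output $c$, which is within $\theta$ of every member of $\cH'$.

Otherwise, apply Theorem~\ref{thm:han} to $\cH'$ and to the distribution conditioned on $\Delta_T$. We can simulate examples from this distribution because $\mu$ is known. As $c\in\cH'$, the best conditional error is at most $\min\{1,r/M\}$. We ask for accuracy $\theta/(10M)<1/8$, which costs
\[
O\!\left(\frac{r^2}{\theta^2}\Big(d+\log\frac1\delta\Big)\right)+\frac{dM}\theta\,\polylog\frac d{\theta\delta}
\]
queries. Output the resulting classifier on $\Delta_T$, and $c$ elsewhere. With probability at least $1-\delta$, its error is within $\theta$ of the best error in $\cH'$.

Both stages run with a fixed budget, and the budgets add up to the stated bound.
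\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\mbox{}\par\noindent\textbf{Parameter choices.}
Put $\rho:=\beta+\eps\le1/8$ and $\ell:=\lceil\log(1/\eps)\rceil$. We are given a finite instance with $\opt\le\rho$.

\medskip\noindent\textbf{Recursive construction.}
Start with $r=1$ and $c\equiv0$. While $r\ge4\rho$, replace $c$ by the output of Lemma~\ref{lem:improve} with $\theta=r/8$ and confidence parameter $\delta/(8\ell)$, and then halve $r$. This loop runs at most $\ell$ times and ends with $2\rho\le r<4\rho$. Finally, apply Lemma~\ref{lem:improve} once more, with $\theta=\eps/4\le r/8$ and confidence parameter $\delta/8$.

\medskip\noindent\textbf{Accuracy.}
A successful step of the loop gives error at most $\rho+r/4\le r/2$. So it maintains the invariant $\err(c)\le r$. A successful last step gives error at most $\opt+\eps/2$. All steps succeed with probability at least $1-\delta/2$.

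\medskip\noindent\textbf{Query bound.}
Every step has $r\ge\rho$, so $R(r)\le R(\rho)$. Lemma~\ref{lem:class} gives $1\le d\le4R(\rho)$. In the loop $r/\theta=8$, so the whole loop costs $R(\rho)\polylog(d/(\eps\delta))$ queries. In the last step $r/\theta\le16(1+\beta/\eps)$, so it costs
\[
O\!\left(\Big(1+\frac{\beta^2}{\eps^2}\Big)\Big(d+\log\frac1\delta\Big)\right)+\Big(1+\frac\beta\eps\Big)R(\rho)\polylog\frac d{\eps\delta}.
\]
The second term absorbs the summand $O(d+\log(1/\delta))$. Lemma~\ref{lem:finite} completes the proof.
\end{proof}

\subsection{Lower bound}

Let $b,t,D$ be as in Theorem~\ref{thm:lower}, with $C$ sufficiently large. Set
\[
N:=8bt^2D,\qquad v:=\Big\lfloor\frac D{10\log t}\Big\rfloor\ge1.
\]
A \emph{random labeling} gives each point the label $1$ independently with probability $1/t$. We need a family that has small star number but looks like a random labeling to anyone who reads few labels.

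\begin{lemma}[A pseudorandom family]\label{lem:family}
There are functions $g_1,\dots,g_{2^D}:[N]\to\{0,1\}$ with the following properties.
\begin{enumerate}
\item[(i)] Each $g_i$ has at least $N/(2t)$ ones.
\item[(ii)] Their star number is $O(tD)$.
\item[(iii)] Consider any assignment of labels to at most $tv+1$ points that has at most $v+1$ ones. Let $\pi$ be the probability that a random labeling agrees with it. Then the fraction of indices $i$ for which $g_i$ agrees with it lies in $[\pi/2,\,3\pi/2]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the $g_i$ be independent random labelings. By \eqref{eq:chernoff}, property (i) fails with probability at most $2^{D+1}\exp(-2btD/3)<1/8$.

For (ii), let $k:=\lceil t\ln(16N2^D)\rceil=O(tD)$. A star of size $k$ is specified by $k$ points, a labeling of them, and $k$ distinct indices. The $a$-th chosen function must differ from the labeling at the $a$-th point and agree with it at the others. A random labeling matches a prescribed pattern on $k$ points with probability at most $(1-1/t)^k\le e^{-k/t}$. So a star of size $k$ exists with probability at most $(2N\,2^De^{-k/t})^k\le1/8$.

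For (iii), note that
\[
\pi\ge t^{-(v+1)}(1-1/t)^{t(v+1)}\ge(4t)^{-(v+1)}\ge t^{-4v}\ge2^{-D/2}.
\]
There are at most $(2N+1)^{tv+1}$ assignments. By \eqref{eq:chernoff}, each violates (iii) with probability at most $2\exp(-2^{D/2}/12)$. Since $bt\le2^{D/C}$, we have $(tv+1)\ln(2N+1)=O(D^22^{D/C})$. So for large $C$, the total probability of a violation is below $1/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The domain is $[b]\times[N]$, which we view as $b$ blocks. Let $h_{j,i}$ equal $g_i$ on block $j$ and $0$ elsewhere, and let $\cC$ consist of all the $h_{j,i}$. Its VC dimension is at most $\log(b2^D)\le2D$.

\medskip\noindent\textbf{The realizable case.}
Request $\lceil\ln(2/\delta)/\eps\rceil$ labels of random examples. If all are $0$, output the zero function. The probability that this happens while the zero function has error above $\eps$ is at most $\delta/2$.

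Otherwise we know the block of the target. The members of $\cC$ in that block have star number $O(tD)$. By Theorem~\ref{thm:hy}, we can finish with $O(tD\log(1/(\eps\delta)))$ more labels and failure probability $\delta/2$. This proves the first bound.

\medskip\noindent\textbf{The hard distribution.}
Let the unlabeled examples be uniform on the domain. Choose $J\in[b]$ and $K\in[2^D]$ uniformly. Label block $J$ by $g_K$, and give the other blocks independent random labelings. Each point keeps its label once it is drawn. We call this the \emph{planted model} and write $h^*:=h_{J,K}$.

The errors of $h^*$ are the ones outside block $J$. By \eqref{eq:chernoff}, $\err(h^*)\le2/t=\beta$ with probability at least $0.99$. By (i),
\begin{equation}\label{eq:gap}
\err(h^*)\le\err(0)-\frac1{2bt}=\err(0)-2\eps.
\end{equation}

Suppose that $Q(\eps,1/4,\beta)\le q:=\lfloor btv/100\rfloor$. In the planted model, the learner's output $f$ then has $\err(f)>\err(h^*)+\eps$ with probability at most $0.26$. We can fix its coins and its unlabeled data so that this remains true. We obtain a deterministic procedure that reads the labels of at most $q$ distinct points. Its \emph{transcript} is the list of these points and labels.

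\medskip\noindent\textbf{The procedure rarely examines block $J$ closely.}
Call a pair consisting of $J$ and a transcript \emph{light} if the transcript has at most $tv$ points in block $J$, and at most $v$ of them have label $1$.

Consider the \emph{null model}, in which all blocks get random labelings and $J$ is uniform and independent of them. There, the expected number of points read in block $J$ is at most $q/b$. The expected number of ones among them is at most $q/(bt)$. By Markov's inequality, the pair is light with probability at least $0.98$.

By (iii), each light pair is at least half as likely in the planted model as in the null model. So in the planted model the pair is light with probability at least $0.49$.

\medskip\noindent\textbf{A light transcript does not help.}
Work in the planted model and condition on a light pair. An unread point outside block $J$ has label $1$ with probability $1/t$. For an unread point in block $J$, apply (iii) to the labels read in that block, both with and without this point labeled $1$. It follows that the point has label $1$ with probability at most $3/t$.

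Let $F$ be the set of unread points at which $f=1$. By Markov's inequality, with probability at least $1-6/t\ge0.94$, at most half of the points of $F$ have label $1$. In that case $f$ makes at least as many mistakes as the zero function on the unread points. By \eqref{eq:gap},
\[
\err(f)\ge\err(0)-\frac q{bN}>\err(0)-\eps\ge\err(h^*)+\eps.
\]
This happens with probability at least $0.49\cdot0.94>0.26$, which is a contradiction. Hence, for every $\delta\le1/4$,
\[
Q(\eps,\delta,\beta)\ge\frac{btv}{100}\ge\frac{btD}{2000\log t}.\qedhere
\]
\end{proof}

\appendix
\section{Proof of the discretization lemma}\label{app:finite}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Let $P$ satisfy $\inf_{h\in\cC}\err_P(h)\le\beta$. We build a finite instance from unlabeled examples alone.

\emph{The class.} Symmetric differences of members of $\cC$ form a class of finite VC dimension. By the $\eps$-net theorem \cite{BEHW89}, a large enough unlabeled sample has the following property with probability at least $1-\delta/4$: any two members of $\cC$ that agree on the sample disagree on mass at most $\eps/4$. Let $\cH$ contain one member of $\cC$ for each labeling of the sample that $\cC$ realizes. Then
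\[
\min_{h\in\cH}\err_P(h)\le\inf_{h\in\cC}\err_P(h)+\eps/4.
\]

\emph{The points.} Partition the domain into finitely many cells on which all members of $\cH$ are constant. Take a second unlabeled sample, and let $\mu$ be its empirical distribution on the cells. If the sample is large enough, then with probability at least $1-\delta/4$, the distribution $\mu$ is within $\eps/8$ of the true cell probabilities in total variation. Let $X$ contain one point from each cell of positive $\mu$-mass.

\emph{The labels.} Almost surely, infinitely many later examples fall in each of these cells. To answer a query at a point of $X$, request the label of the next unused example in its cell. The answers are independent and follow the conditional law of the label in that cell. This defines a finite instance.

A classifier that is constant on cells has the same error under $P$ and in the finite instance, up to $\eps/8$. Therefore
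\[
\opt\le\inf_{h\in\cC}\err_P(h)+3\eps/8\le\beta+\eps.
\]
Run the assumed algorithm. Extend its output to be constant on cells, with value $0$ on the cells of zero $\mu$-mass. With overall probability at least $1-\delta$, the result has $P$-error at most
\[
\opt+\eps/2+\eps/8\le\inf_{h\in\cC}\err_P(h)+\eps.\qedhere
\]
\end{proof}

\end{document}
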